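\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\T}{\cdot_{\mathcal{T}}}
\newcommand{\ph}{\varphi}
\newcommand{\Lap}{\triangle}
\newcommand{\os}{\stackrel{\mathrm{o.s.}}{=}}
\newcommand{\osV}{\stackrel{\mathrm{o.s.}_V}{=}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A remark on the interacting BRST charge in\\
perturbative algebraic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rejzner's theorem that the commutator with the
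interacting BRST charge agrees, on-shell, with the quantum Batalin-Vilkovisky
(BV) operator. The theorem is read off from one Taylor coefficient of the Ward
identity, localized in the region where the coupling is constant. No free BRST
charge, GLZ relation or analysis of the interaction cutoff is needed. The same
computation covers solutions of the quantum master equation with a
non-vanishing anomaly term, for which the current acquires a local correction.
\end{abstract}

\tableofcontents

\section{Introduction}

In perturbative algebraic quantum field theory (pAQFT), interacting observables
are formal series with coefficients in the algebra of a free field. They are
built from time-ordered products, which the method of Epstein and Glaser
\cite{EG} provides also on curved spacetimes \cite{BF,BDF}. Gauge theories
entered this framework with QED \cite{DF} and Yang-Mills theory \cite{H}.
General local symmetries were treated in \cite{FR} by means of the BV formalism.

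Gauge invariance of a quantum observable can be tested either with the quantum
BV operator $\hat s=s-i\hbar\Lap_V$ or with the interacting BRST charge
$R_V(Q)$. Extending results of Hollands \cite{H}, Rejzner
\cite[Theorem 4.2]{Rej} showed that the two tests agree: for every local $F$,
\begin{equation}\label{intro}
\frac{i}{\hbar}[R_V(F),R_V(Q)]_\star=R_V(\hat sF)
\end{equation}
modulo the free field equations. Other derivations were later given by
Taslimi Tehrani \cite{TT}, by Fr\"ob \cite{Fr} and by Rejzner and Schiavina
\cite{RS}.

Here we give a shorter one. We smear the Ward identity with a test function $h$
which equals $1$ around the support of $F$ and is supported where the coupling
is constant. For the interaction $V+\lambda F$, the identity then says that the
insertion of
\[
Q_+-Q_-+\lambda\,\hat sF+O(\lambda^2)
\]
vanishes on-shell, where $Q_+$ and $Q_-$ are copies of the charge placed after
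and before $F$. By causal factorization, the coefficient of $\lambda$ in this
statement is \eqref{intro}.

Splitting a smeared divergence into a later and an earlier charge is the
traditional way from a Ward identity to a commutator. In causal perturbation
theory it appears in \cite{DF,H01}, in \cite{Rej} itself, and in the Noether
theorem of \cite{BDFR1}. Our point is that this step suffices, provided it is
applied directly to time-ordered products and inside the region of constant
coupling. Apart from the axioms of time-ordered products, we quote only the
anomalous Master Ward Identity, which is the definition of $\Lap$ and is needed
to state \eqref{intro}. No result of \cite{Rej} is used.

Sections \ref{classical} and \ref{quant} fix the classical and the quantum
setting. Section \ref{charges} compares the existing approaches, proves
\eqref{intro}, and treats the case of a non-vanishing anomaly, which was left
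open in \cite{Rej}.

\section{Classical field theory}\label{classical}

\subsection{Fields and antifields}

Let $M$ be an oriented, time-oriented, globally hyperbolic spacetime of
dimension $n$. As in \cite[Section 4]{Rej}, its Cauchy surfaces are compact. We
write $J^\pm(K)$ for the causal future and past of a set $K$, and $\D(U)$ for
the real test functions supported in $U$.

The multiplet $\ph^\alpha$ contains all fields of the gauge-fixed theory,
ghosts included, and $\ph^\ddagger_\alpha$ are the antifields. A \emph{local
form} is a differential form whose value at $x$ depends only on $x$ and on a
finite jet of $(\ph,\ph^\ddagger)$ at $x$. A \emph{local functional} is the
integral of a local $n$-form with compact spacetime support. For a smooth
function $h$ we put
\[
\{X,Y\}_h\doteq\sum_\alpha\int h\left(
\frac{\delta^rX}{\delta\ph^\alpha}\frac{\delta^lY}{\delta\ph^\ddagger_\alpha}
-\frac{\delta^rX}{\delta\ph^\ddagger_\alpha}\frac{\delta^lY}{\delta\ph^\alpha}
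\right)d\mu\,.
\]
The antibracket is $\{.,.\}=\{.,.\}_1$.

\subsection{Dynamics and the BRST current}

Fix an open, relatively compact, causally convex region $\Ocal\subset M$. The
free action $S_0$ is quadratic and contains no antifields. The interaction $V$
is an even local functional of ghost number zero, such that $S_0+V$ agrees with
the extended action on $\Ocal$. On functionals supported in $\Ocal$ the
classical BV operator is $sF=\{F,S_0+V\}$.

If the classical master equation holds, the product of the field equations with
the BRST variations of the fields is exact on $\Ocal$. The BRST current is a
local $(n-1)$-form $J$ with this divergence:
\begin{equation}\label{noether}
\tfrac12\{S_0+V,S_0+V\}_h=dJ(h)\doteq\int h\,dJ=-\int dh\wedge J\,,
\qquad h\in\D(\Ocal)\,.
\end{equation}
This also fixes the sign of $J$. The BRST charge is
\begin{equation}\label{charge}
Q\doteq\int d\eta\wedge J\,,
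\end{equation}
where $\eta$ is smooth, vanishes in the past of some Cauchy surface and equals
$1$ in the future of another. As in \cite[Section 4.3]{Rej}, the compact set
$\supp d\eta$ is required to lie in $\Ocal$.

\section{Quantization}\label{quant}

\subsection{Free theory}

Let $(\fA,\star)$ be the off-shell algebra of the free theory. The symbol $\os$
denotes equality modulo the two-sided ideal generated by the field equations of
$S_0$. For every smooth $h$, the operator
\[
\delta_hX\doteq-\sum_\alpha\int h\,
\frac{\delta^rX}{\delta\ph^\ddagger_\alpha}\star
\frac{\delta^lS_0}{\delta\ph^\alpha}\,d\mu
\]
takes values in this ideal. For $h=1$ it is the quantum Koszul operator
$\{.,S_0\}_\star$.

We fix renormalized time-ordered products $\TT_k$, write $\T$ for the associated
graded commutative product \cite{FR}, and identify a local functional with its
image under $\TT_1$. Antifields are classical sources: $\star$ and $\TT_k$ act
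only on their coefficients \cite{FR,BDFR2}. All series below are formal, in the
same sense as in \cite{FR,Rej}.

\subsection{Interacting theory}

For even local $W$ let $\Scal(W)\doteq e_{\TT}^{iW/\hbar}$. Interacting fields
are given by
\[
R_V(X)\doteq\Scal(V)^{\star-1}\star\big(\Scal(V)\T X\big)\,.
\]
The product $\star_V$ and the relation $\osV$ are the pullbacks of $\star$ and
$\os$ by $R_V$. We use two standard facts.

\paragraph{Causal factorization \cite{EG,BF,BDF}.}
If $X,Y$ are even and local, and $\supp X\cap J^-(\supp Y)=\varnothing$, then
\begin{equation}\label{bog}
\Scal(X+V+Y)=\Scal(X+V)\star\Scal(V)^{\star-1}\star\Scal(V+Y)\,.
\end{equation}
The part bilinear in $X$ and $Y$, which holds for arguments of either parity,
reads
\begin{equation}\label{fact}
R_V(X\T Y)=R_V(X)\star R_V(Y)\,.
\end{equation}

\paragraph{Anomalous Master Ward Identity \cite{BD,H,FR}.}
For even local $W$,
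\begin{equation}\label{mwi}
\delta_1\Scal(W)=\frac{i}{\hbar}\,\Scal(W)\T\Bcal(W)\,,\qquad
\Bcal(W)\doteq\tfrac12\{S_0+W,S_0+W\}-i\hbar\Lap(W)\,.
\end{equation}
Here $\Lap(W)=\sum_{k\geq1}\Lap^{(k)}(W,\dots,W)$, and each $\Lap^{(k)}$ is a
multilinear map into local functionals which acts on the test functions in its
arguments as a multidifferential operator. In particular,
$\Lap^{(k)}(W_1,\dots,W_k)$ is supported in $\bigcap_j\supp W_j$ and vanishes if
this set is empty.

\medskip
The quantum master equation (QME) will be needed only in $\Ocal$, where it says
that $\supp\Bcal(V)\cap\Ocal=\varnothing$. With
$\Lap_V(F)\doteq\frac{d}{d\lambda}\big|_{0}\Lap(V+\lambda F)$, the quantum BV
operator on local $F$ supported in $\Ocal$ is
\begin{equation}\label{shat}
\hat sF\doteq sF-i\hbar\Lap_V(F)
=\frac{d}{d\lambda}\Big|_{\lambda=0}\Bcal(V+\lambda F)\,.
\end{equation}
Odd arguments are reduced to even ones by multiplying from the left with an odd
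constant $\epsilon$, so that $\hat s(\epsilon F)=\epsilon\,\hat sF$.

\subsection{Localizing the Ward identity}

We need \eqref{mwi} with $\delta_h$ in place of $\delta_1$. This version is
known. It is the identity of Brennecke and D\"utsch \cite[Theorem 7]{BD} for the
vector field $h\,\delta W/\delta\ph^\ddagger$, and \cite{Rej} takes it as an
input. To show that it contains nothing beyond \eqref{mwi}, we derive it by
rescaling the antifields.

\begin{prop}\label{loc}
For $h\in\D(M)$ and even local $W$ there is a unique local functional
\[
\Bcal_h(W)=\tfrac12\{S_0+W,S_0+W\}_h-i\hbar\Lap(W;h)
\]
such that
\begin{equation}\label{ward}
\Scal(W)\T\Bcal_h(W)=-i\hbar\,\delta_h\Scal(W)\os0\,.
\end{equation}
If $F$ is even and local, and $h=1$ near $\supp F$, then
\begin{equation}\label{incr}
\Bcal_h(W+F)-\Bcal_h(W)=\Bcal(W+F)-\Bcal(W)\,.
\end{equation}
\end{prop}

\begin{proof}
Uniqueness holds because $\Scal(W)$ is $\T$-invertible. For a smooth function
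$\rho>0$, let $\sigma_\rho$ be the substitution
$\ph^\ddagger\mapsto\rho\ph^\ddagger$. It is invertible, fixes $S_0$, and
commutes with $\star$ and with time ordering. By the chain rule,
$\delta_1\sigma_\rho=\sigma_\rho\delta_\rho$ and
$\{\sigma_\rho X,\sigma_\rho Y\}=\sigma_\rho\{X,Y\}_\rho$. Hence \eqref{mwi},
applied to $\sigma_\rho W$, gives \eqref{ward} for the weight $\rho$, with
\begin{equation}\label{conj}
\Bcal_\rho(W)=\sigma_\rho^{-1}\Bcal(\sigma_\rho W)\,.
\end{equation}
Given $h$, take a constant $c>\sup|h|$ and $\rho=(c+h)/(c+1)$. Then
$\delta_h=(c+1)\delta_\rho-c\,\delta_1$, so
$\Bcal_h=(c+1)\Bcal_\rho-c\,\Bcal$ satisfies \eqref{ward}.

By locality, $D(W)\doteq\Bcal(W+F)-\Bcal(W)$ is supported in $\supp F$ and
depends on $W$ only near that set. If $h=1$ near $\supp F$, the same is true of
$\rho$. Therefore $\sigma_\rho F=F$ and
$\sigma_\rho^{-1}D(\sigma_\rho W)=D(W)$. The left side of \eqref{incr} is thus
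$(c+1)D(W)-cD(W)=D(W)$.
\end{proof}

\section{BRST charges}\label{charges}

\subsection{Different routes to the commutator}

The proof in \cite{Rej} starts from the GLZ relation, which writes the
commutator as a difference of two derivatives of retarded products. Each of them
is evaluated with the localized Ward identity and its own test function, and
$\Lap_V(F)$ is then assembled from the series of anomaly coefficients.

The later derivations pass through a second operator. Taslimi Tehrani
\cite[Theorems 16 and 17]{TT} first expresses the commutator through the free
BRST charge and an additional term, and then eliminates the free charge. Fr\"ob
\cite[Theorem 10]{Fr} deforms the free BRST differential, proves a Ward identity
for the resulting derivation, and identifies this derivation on-shell with the
commutator. Rejzner and Schiavina \cite[Section 5.4]{RS} conjugate the free
Koszul operator by $R_V$. They split the result into a bulk term and the
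commutator with a term on a smoothened past boundary, and recognize the latter
as the charge of \cite{H}. The constructions of \cite{Fr,RS} also give off-shell
information, which we do not pursue.

The argument below is closest to \cite{Rej} in its input, and to \cite{RS,BDFR1}
in its use of causal factorization. Since the weight $h$ is supported in
$\Ocal$, the Ward identity contains the Noether charge \eqref{charge} from the
outset. There is no second operator to construct and nothing to identify
afterwards.

\subsection{The interacting BRST charge}

The hypotheses of \cite[Theorem 4.2]{Rej} are the QME and the absence of the
anomaly, written there as $\Lap(V)=0$. Together they give the classical master
equation, and hence \eqref{noether}. The second hypothesis refers to the anomaly
as a density. Indeed, the quantity removed in \cite[Section 4.3]{Rej}, just
before the theorem, is $\sum_k\Lap^k(V(f)^{\otimes k};V(h))$ for arbitrary
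$h\in\D(\Ocal)$, and the proof given there relies on this through the
conservation of the current. In our notation the condition is
\begin{equation}\label{noanomaly}
\Lap(V;h)=0\qquad\text{for all }h\in\D(\Ocal)\,.
\end{equation}
We use it in the same sense. Section \ref{anomaly} shows what happens without
it.

\begin{thm}\label{main}
Suppose that $V$ satisfies the QME and has no anomaly, in the sense of
\eqref{noanomaly}. Then every local $F$ supported in $\Ocal$ obeys
\[
\frac{i}{\hbar}[R_V(F),R_V(Q)]_\star\os R_V(\hat sF)\,,
\qquad\text{equivalently}\qquad
\frac{i}{\hbar}[F,Q]_{\star_V}\osV\hat sF\,,
\]
where the commutators are graded.
\end{thm}

\begin{proof}
Both sides commute with left multiplication by an odd constant, so we may take
$F$ even. By \eqref{noether} and \eqref{noanomaly},
\begin{equation}\label{key}
\Bcal_g(V)=dJ(g)\qquad\text{for all }g\in\D(\Ocal)\,.
\end{equation}

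Let $K=\supp F\cup\supp d\eta$. The function $\eta$ is constant along causal
curves that miss $K$, so $\supp\eta\subset J^+(K)$ and
$\supp(1-\eta)\subset J^-(K)$. Choose $h\in\D(\Ocal)$ equal to $1$ near the
compact set $J^+(K)\cap J^-(K)\subset\Ocal$, and put
\[
\eta_+=\eta(1-h)\,,\qquad \eta_-=1-(1-\eta)(1-h)\,,\qquad
Q_\pm=\int d\eta_\pm\wedge J\,.
\]
Then $\supp Q_\pm$ misses $J^\mp(K)$. Moreover $Q_+-Q_-=dJ(h)$ and
$Q_+-Q=dJ(\eta h)$, so \eqref{key} and \eqref{ward} with $W=V$ give
$R_V(Q_\pm)\os R_V(Q)$.

By \eqref{incr}, \eqref{shat} and \eqref{key},
\[
\Bcal_h(V+\lambda F)=Q_+-Q_-+\lambda\,\hat sF+O(\lambda^2)\,.
\]
Insert this in \eqref{ward} with $W=V+\lambda F$, multiply from the left by
$\Scal(V)^{\star-1}$ and take the coefficient of $\lambda$. Using \eqref{fact},
we obtain
\begin{align*}
R_V(\hat sF)&\os\frac{i}{\hbar}R_V\big(F\T Q_--Q_+\T F\big)\\
&=\frac{i}{\hbar}\big(R_V(F)\star R_V(Q_-)-R_V(Q_+)\star R_V(F)\big)
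\os\frac{i}{\hbar}[R_V(F),R_V(Q)]_\star\,.
\end{align*}
Applying $R_V^{-1}$ gives the second form.
\end{proof}

No condition was placed on $\Lap_V(F)$, on the antifield content of $F$ or $V$,
or on the gauge invariance of the two-point function.

\begin{rem}
One may keep all orders in $\lambda$ and use \eqref{bog} instead of
\eqref{fact}. With $\Scal_V(F)\doteq\Scal(V)^{\star-1}\star\Scal(V+F)$, the same
computation gives, for even $F$,
\[
[\Scal_V(F),R_V(Q)]_\star\os
\Scal_V(F)\star R_{V+F}\big(\Bcal(V+F)-\Bcal(V)\big)\,.
\]
This is the counterpart of the Ward identities for interacting time-ordered
products in \cite[Theorem 17]{TT} and \cite[Theorem 10]{Fr}.
\end{rem}

\subsection{Non-vanishing anomaly}\label{anomaly}

The hypotheses entered the proof only through \eqref{key}. An equation of this
form already follows from the QME. This answers the question, raised at the end
of \cite{Rej}, of what must be changed when $\Lap(V)\neq0$. A related boundary
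current appears in the modified QME of \cite{RS}.

\begin{prop}
Suppose only that $V$ satisfies the QME. Then there is a local $(n-1)$-form
$\hat J$ on $\Ocal$ with $\Bcal_h(V)=d\hat J(h)$ for all $h\in\D(\Ocal)$. The
conclusion of Theorem \ref{main} holds with $\hat Q=\int d\eta\wedge\hat J$ in
place of $Q$.
\end{prop}

\begin{proof}
By uniqueness in Proposition \ref{loc}, $\Bcal_{1+th}=\Bcal+t\Bcal_h$ for small
$t$. Differentiating \eqref{conj} at $t=0$ shows that $\Bcal_h(V)$ is the
integral of a local form linear in the jet of $h$. After integration by parts,
$\Bcal_h(V)=\int h\,b$ for a local $n$-form $b$ independent of $h$. This form
has ghost number one, so it vanishes at the zero configuration.

Take $h=1$ near $\overline{\Ocal}\cup\supp V$. Equation \eqref{incr} with $W=0$
and $F=V$ gives $\int h\,b=\Bcal(V)$. The QME therefore says that the
Euler-Lagrange derivative $E(b)$ with respect to $\Phi=(\ph,\ph^\ddagger)$
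vanishes on $\Ocal$.

We finish with the standard homotopy argument. Integration by parts with a fixed
connection gives local forms $j_t$ such that
\[
\frac{d}{dt}\,b(t\Phi)=\Phi\cdot E(b)(t\Phi)+dj_t(\Phi)\,.
\]
Hence $b=d\hat J$ on $\Ocal$, with $\hat J=\int_0^1j_t\,dt$. This is \eqref{key}
for $\hat J$, and the proof of Theorem \ref{main} applies unchanged.
\end{proof}

In particular, suppose that the QME holds and that the anomaly is known to
vanish only after integration over $M$. Then $J$ exists, and the homotopy
argument applied to $b-dJ$ gives $\hat J=J-i\hbar k$, where
$\Lap(V;h)=\int h\,dk$ for $h\in\D(\Ocal)$. The corrected charge always
generates $\hat s$. The uncorrected charge does so precisely when
$R_V(\int d\eta\wedge k)$ has vanishing graded commutator, on-shell, with
$R_V(F)$ for all local $F$ supported in $\Ocal$. Under \eqref{noanomaly} one can
take $k=0$.

\end{document}
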